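\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ni}{\N_\infty}
\newcommand{\Nb}{\overline{\N}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\cP}{\mathcal P}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\WEM}{\mathsf{WEM}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\WLPO}{\mathsf{WLPO}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\inj}{\hookrightarrow}

\begin{document}
\title{Cantor-Bernstein theorems come in five kinds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, over intuitionistic set theory, all statements that deduce a bijection between two finite disjoint unions from injections and bijections between others. Each one is provable, or is unprovable but follows both from $\LPO$ and from Church's thesis, or lies between $\WLPO$ and $\LPO$, or is equivalent to excluded middle, or is refutable. One can compute which case occurs. The Cantor-Bernstein theorem is of the fourth kind and Bernstein's division theorem is of the third. We also show that a single instance of Cantor-Bernstein implies excluded middle.
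\end{abstract}

The Cantor-Bernstein theorem belongs to a large family of results in choiceless set theory that build a bijection out of other maps. Bernstein's division theorem, $2A\cong 2B\Rightarrow A\cong B$, is another member, and Tarski's book~\cite{Tar} contains many more. Call a \emph{term} a finite disjoint union of variables, with repetitions allowed. A \emph{law} is a sentence
\[\forall A_1,\dots,A_k.\quad H_1\wedge\dots\wedge H_m\ \Rightarrow\ u\cong v\]
where $u,v$ are terms and each $H_i$ asserts that there is a bijection $s\cong t$ or an injection $s\inj t$ between two terms.

Pradic and Brown~\cite{PB} proved that Cantor-Bernstein implies excluded middle ($\EM$), and Swan~\cite{Swan} proved that division by two has no constructive proof. These results raise a general question: which laws need excluded middle, and what do the others need? We answer it for all laws at once.

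\begin{maintheorem}
Over IZF, every law $L$ is of exactly one of the following kinds, and the kind is computable from $L$.
\begin{enumerate}
\item $L$ is provable.
\item $L$ is not provable, but it follows from $\LPO$ and it also follows from Church's thesis.
\item $\LPO\Rightarrow L\Rightarrow\WLPO$.
\item $L\Leftrightarrow\EM$.
\item $L$ is refutable.
\end{enumerate}
\end{maintheorem}

All five kinds occur.
\[\begin{array}{c|l}
1 & A\cong 3A\ \Rightarrow\ A\cong 5A\\
2 & A\cong 3A\ \Rightarrow\ A\cong 2A,\qquad A+2C\cong B+2C\ \Rightarrow\ A+C\cong B+C\\
3 & nA\cong nB\ \Rightarrow\ A\cong B\ \ (n\ge2),\qquad A+2B\cong A\ \Rightarrow\ A+B\cong A\\
4 & A\inj B\ \wedge\ B\inj A\ \Rightarrow\ A\cong B\\
5 & A+C\cong B+C\ \Rightarrow\ A\cong B
\end{array}\]
A classically valid law needs $\EM$ exactly when it becomes false on deleting its injections\footnote{Variables that the hypotheses force to be empty are removed first.}. Otherwise $\LPO$ suffices. The second kind is perhaps the least expected: these laws hold in classical and in recursive mathematics, for unrelated reasons, and fail in the topological topos. Under Markov's principle, all laws of the third kind are equivalent to $\LPO$. Without it, we do not locate them more precisely than stated. Nor do we treat products, or laws whose conclusion is an injection.

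Section~\ref{sec:em} gives an elementary argument deriving $\EM$ from laws that depend on their injections. Sections~\ref{sec:lpo} and~\ref{sec:ct} prove laws from $\LPO$ and from Church's thesis. Section~\ref{sec:wlpo} derives $\WLPO$ from the remaining ones, and Section~\ref{sec:main} assembles the pieces. The main work is in Lemma~\ref{lem:compare} and Proposition~\ref{prop:rigid}.

\subparagraph*{Foundational and notational preliminaries}
Arguments about sets take place in IZF, with no form of choice. Arguments about laws take place in ZFC, which we assume consistent. We identify a proposition $p$ with the set $\{0\mid p\}$.

The set $\Ni$ of non-increasing binary sequences contains $\N$ and a point $\infty$. We use two theorems of Escard\'o~\cite{Esc13}, also proved in~\cite{PB}. First, $\Ni$ is \emph{omniscient}: a decidable predicate on it holds everywhere or has a counterexample. Second, a decidable predicate that holds on $\N$ and at $\infty$ holds on all of $\Ni$.

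$\LPO$ says that every $t\in\Ni$ is finite or equal to $\infty$, and $\WLPO$ that $t=\infty\vee t\ne\infty$. Weak excluded middle ($\WEM$) says that $\neg p\vee\neg\neg p$ for all $p$; it implies $\WLPO$. Church's thesis ($\CT$) says that every function $\N\to\N$ is one of the computable functions $\varphi_e$.

We write $A\sq B$ if $A+Z\cong B$ for some $Z$, that is, if there is an injection $A\to B$ with decidable image. We say that $B$ \emph{absorbs} $Z$ if $B+Z\cong B$. This holds whenever $\N\times Z\sq B$. Taking preimages of summands gives two refinement properties.
\begin{itemize}
\item[(R1)] If $A\sq B+C$, then $A\cong A'+A''$ with $A'\sq B$ and $A''\sq C$.
\item[(R2)] If $A+C\cong B+C$, then $A\cong D+A'$, $B\cong D+B'$ and $C\cong A'+C'\cong B'+C'$ for some $D,A',B',C'$.
\end{itemize}

A law can be evaluated in $\Nb=\N\cup\{\infty\}$, reading $\cong$ as $=$ and $\inj$ as $\le$. We call it \emph{valid} if it holds there. When an element of $\Nb$ is used as a set, $\infty$ stands for $\N$.

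If a hypothesis reads $s\cong0$, $0\cong s$ or $s\inj0$, replace the variables of $s$ by $0$ everywhere. Delete the hypotheses $0\cong 0$ and $0\inj t$, and repeat. This yields an equivalent law, both in IZF and in $\Nb$, whose hypotheses contain only nonzero terms. If then $u=v=0$, the law is trivial. If just one of $u,v$ is $0$, it is refuted by taking every variable to be $\N$. \emph{From now on, all terms of $L$ are nonzero.}

The \emph{core} of $L$ is the law obtained by deleting the hypotheses $s\inj t$. We write $M$ for the commutative monoid presented by the variables and the hypotheses of the core. Given sets that satisfy those hypotheses, every equation of $M$ yields a bijection, and we use the same letter for a term and for the corresponding set.

\subparagraph*{Related works}
The classical theory is due to Tarski~\cite{Tar}. The proof in Section~\ref{sec:lpo} is a classical exhaustion argument, arranged so that $\LPO$ suffices. Mimram and Oleon~\cite{MO} formalized division by two in type theory. Swan~\cite{Swan} refutes it in particular toposes; the implication to $\WLPO$ refutes it in every model where $\WLPO$ fails. Cantor-Bernstein in toposes is studied in~\cite{BB} and~\cite[D4.1]{Joh02}.

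Several ingredients are borrowed. Lemma~\ref{lem:conn} is a case of the indecomposability of injective sets~\cite{dJE}. The halving step in Lemma~\ref{lem:sep} comes from Ara, Goodearl, O'Meara and Pardo~\cite{AGOP}. Lemma~\ref{lem:compare} treats sparse sets one after another, as Marks and Unger do for Baire measurable matchings~\cite{MU}, and uses a standard count of words avoiding forbidden factors (compare~\cite{Mil}). Lemma~\ref{lem:cont} is a variant of a theorem of Escard\'o~\cite{Esc15}. The sets of Section~\ref{sec:wlpo} are modelled on the Boolean algebras of Kinoshita and Hanf~\cite{Kin,Hanf}. Unprovability for the second kind rests on Ketonen's theorem~\cite{Ket}.

\section{An elementary argument for $\EM$}\label{sec:em}

The proof in~\cite{PB} hides a proposition next to $\Ni$ and then searches for it. This does not extend to hypotheses such as $A\cong 2A$, since $\Ni\cong2\Ni$ is not provable. We use power sets instead.

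\begin{lemma}\label{lem:conn}
If a decidable predicate on a power set $\cP(S)$ holds at some $P$ and fails at some $P'$, then $\WEM$ holds.
\end{lemma}
\begin{proof}
Given $q$, the set $\{i\in P\mid q\}\cup\{i\in P'\mid\neg q\}$ equals $P$ if $q$ holds and $P'$ if $\neg q$ holds. If it satisfies the predicate then $\neg\neg q$, and otherwise $\neg q$.
\end{proof}

\begin{proposition}\label{prop:em}
If the core of $L$ is not valid, then $L\Rightarrow\EM$.
\end{proposition}
\begin{proof}
Take a homomorphism $\nu:M\to\Nb$ with, say, $\nu(u)<\nu(v)$. Let $K=2^\N\times\cP(\N)$, so that $K+K\cong K$ and $\N+K\inj K$. Given a proposition $p$, put $A_i=\nu(A_i)\times p+K$. Every nonzero term $t$ becomes $\nu(t)\times p+K$, so all hypotheses of $L$ hold. Hence $\nu(u)\times p+K\cong\nu(v)\times p+K$.

A summand $p$ can be cancelled from a bijection $h:p+X\to p+Y$. Indeed, if $h$ sends $x\in X$ into $p$, then $p$ holds and $h$ sends the element of $p$ into $Y$, so we redirect $x$ there. Since $\nu(u)$ is finite, cancelling shows that $p\sq K$. This holds for every $p$.

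For $p=1$ we obtain $(\alpha,S)\in K$ such that equality with $(\alpha,S)$ is decidable. So $P=S$ is a decidable predicate of $P\in\cP(\N)$. It fails at $\{i\in S\mid i\neq0\}\cup\{0\mid 0\notin S\}$, and Lemma~\ref{lem:conn} gives $\WEM$.

Now let $p$ be arbitrary and let $D\subseteq K$ be a decidable subset in bijection with $p$. Put $S=\{i\mid\exists(\beta,P)\in D.\ i\in P\}$. Using $\WEM$, define $\alpha\in2^\N$ by letting $\alpha(i)=1$ iff $\neg\neg\exists(\beta,P)\in D.\ \beta(i)=1$. If $p$ holds, then $(\alpha,S)$ is the element of $D$. So $p$ is equivalent to the decidable statement $(\alpha,S)\in D$.
\end{proof}

Both this proof and that of~\cite{PB} use one instance of the law for each proposition. For Cantor-Bernstein, a single instance is enough. The sets $\cP(\N)$ and $\N+\cP(\N)$ inject into each other, and we have the following.

\begin{proposition}
If $\cP(\N)\cong\N+\cP(\N)$, then $\EM$ holds. Hence a topos with a natural numbers object, in which any two mutually embeddable objects are isomorphic, is Boolean.
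\end{proposition}
\begin{proof}
We have distinct sets $S_0,S_1,\ldots\subseteq\N$ such that every $P\subseteq\N$ is either some $S_n$ or none of them. Given $t\in\Ni$, let $P=\bigcup\{S_n\mid t=n\}$. Then $t$ is finite iff $P=S_n$ for an $n$ with $t=n$, which is decidable. So $\LPO$ holds.

Each $S_n$ is decidable, since $i\in S_n$ iff $S_n\cup\{i\}=S_n$. As $S_0\ne S_1$, $\LPO$ gives an element $i$ of one of them, say $S_0$. Any $q$ is then equivalent to the decidable statement $\{j\in S_0\mid j\ne i\vee q\}=S_0$. The argument is valid in the internal logic of a topos.
\end{proof}

\section{Proving laws from $\LPO$}\label{sec:lpo}

A \emph{face} of a commutative monoid is a submonoid that contains $a$ whenever it contains $a+b$. A face of $M$ is generated by the variables it contains. A \emph{state} is a homomorphism to $\N$. Let $F$ be the least face of $M$ containing $u$; it consists of the summands of multiples of $u$.

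Suppose that the core is valid. Any state of a face extends to a homomorphism $M\to\Nb$, with value $\infty$ outside the face. Applying this to zero states shows that $F$ is also the least face containing $v$. Applying it to the other states shows that $s(u)=s(v)$ for every state $s$ of $F$.

\begin{lemma}\label{lem:farkas}
Let $a,b$ be elements of a finitely generated commutative monoid. If $s(a)\le s(b)$ for every state $s$, then $na+y+c=nb+c$ for some $n\ge1$ and some elements $y,c$.
\end{lemma}
\begin{proof}
Let $G$ be the Grothendieck group. By Farkas' lemma, $b-a$ lies in the cone spanned by the generators in $G\otimes\mathbb Q$. Clear denominators and torsion.
\end{proof}

\begin{proposition}\label{prop:lpo}
If the core of $L$ is valid, then $\LPO\Rightarrow L$.
\end{proposition}
\begin{proof}
Assume $\LPO$ and fix sets and bijections satisfying the hypotheses of the core.

\emph{We first show that $u\cong v+Z$ implies $u\cong v$.} Lemma~\ref{lem:farkas} gives $nu+y+c=nv+c$ with $y,c\in F$. So $B=nv+c$ absorbs $Z'=nZ+y$. Iterate a bijection $B\to B+Z'$. The points that eventually land in $Z'$ form a copy of $\N\times Z'$, which is decidable by $\LPO$. Thus $\N\times Z\sq B\sq mv$ for some $m$.

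For $z\in Z$, $\LPO$ finds the first of the $m$ copies of $v$ that receives infinitely many of the points $(j,z)$. This splits $Z$ into decidable parts $Z_1,\dots,Z_m$ with $\N\times Z_i\sq v$. So $v$ absorbs each $Z_i$, and hence $Z$.

\emph{We now reduce to that case.} Every term projects to $X=A_1+\dots+A_k$. Restricting a given bijection to one summand of its source and one summand of its target yields a partial injection of $X$ with decidable domain and range. Let $\Gamma$ be the countable set of composites of these maps and their inverses, including the identity. Lifting elements of $\Gamma$ in all ways to one summand of $u$ and one summand of $v$ gives a sequence $\gamma_0,\gamma_1,\dots$ of partial injections from $u$ to $v$.

At stage $i$, match $x$ with $\gamma_i(x)$ whenever this is defined and both points are still unmatched. By $\LPO$, the sets $U\subseteq u$ and $V\subseteq v$ of points that are never matched are decidable, and so is the $\Gamma$-saturation $Y\subseteq X$ of the projection of $U$. No $\gamma_i$ sends a point of $U$ into $V$, so no point of $V$ lies over $Y$.

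The sets $A_i\cap Y$ satisfy the hypotheses of the core, and for them $u\cong v+U$. So do the sets $A_i\setminus Y$, and for them $v\cong u+V$. Apply the first step and its mirror image, and add the two bijections.
\end{proof}

\section{Proving laws from Church's thesis}\label{sec:ct}

If $F$ has a nonzero state, pass to its kernel, which is a smaller face, and repeat. This produces a chain
\[F=J_r\supsetneq J_{r-1}\supsetneq\dots\supsetneq J_0=J\]
where $J_{i-1}$ is the kernel of a state $s_i$ of $J_i$, and $J$ has no nonzero state. The face $J$ is the largest face of $F$ with that property, so it does not depend on the choices made.

\begin{definition}\label{def:obs}
Let $L$ have a valid core. It is \emph{unobstructed} if, in the Grothendieck group of $F$, the element $u-v$ lies in the subgroup generated by $J$. Otherwise it is \emph{obstructed}.
\end{definition}

We show that $\CT$ proves the unobstructed laws. We first extract two consequences of $\CT$.

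\begin{lemma}[$\CT$]\label{lem:kleene}
If $A\cong2A+Z$, then $A\cong\N\times(A+Z)$.
\end{lemma}
\begin{proof}
Let $T$ be Kleene's tree. It consists of the binary words $w$ such that for no $e<|w|$ does $\varphi_e(e)$ halt within $|w|$ steps with value $w_e$. It is decidable and has words of every length. By $\CT$, every binary sequence has a prefix outside $T$. So the set $T'$ of minimal words outside $T$ is infinite too, and $T\cong T'\cong\N$.

Iterate the bijection $A\to2A+Z$ on a point, recording the copy of $A$ reached at each step. Stop on reaching $Z$ or when the recorded word leaves $T$. One of these happens, because the recorded sequence, padded with zeros, leaves $T$. This defines a bijection $A\cong T'\times A+T\times Z$.
\end{proof}

\begin{lemma}[$\CT$]\label{lem:level}
Given a set $X$ and a sequence of maps $\lambda_e:X\to\N$, there is $\varepsilon:X\to\N$ such that $\varepsilon(x)=\varepsilon(x')=e$ implies $\lambda_e(x)=\lambda_e(x')$.
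\end{lemma}
\begin{proof}
For each $x$, an index $e$ of the function $i\mapsto\lambda_i(x)$ satisfies $\varphi_e(e)=\lambda_e(x)$. Let $\varepsilon(x)$ be the first $e$ with this property found by a fixed dovetailed search.
\end{proof}

The next lemma solves a matching problem. Equality of points need not be decidable, so we cannot serve the points one at a time. We serve together all points with the same value of $\varepsilon$.

\begin{lemma}[$\CT$]\label{lem:compare}
If $15C\sq D+3C$, then $3C\sq D+C$.
\end{lemma}
\begin{proof}
Put $E=3C$ and call the elements of $D+E$ \emph{nodes}. Two nodes of $E$ are \emph{twins} if they come from the same element of $C$. So each has three twins, itself included.

The hypothesis is an injection $(x,i)\mapsto x\cdot i$ from $E\times\{0,\dots,4\}$ to the nodes, with decidable image. For a word $w$, the node $x\cdot w$ is defined as long as the intermediate nodes lie in $E$. Given a node $y$ and a length $\ell$, we can decide whether $y=x\cdot w$ with $|w|=\ell$. If so, $x$ and $w$ are unique, and we call $w$ the \emph{$\ell$-address} of $y$. Let $\Sigma=\{1,2,3,4\}$. A node has at most one expression $x\cdot0w$ with $w\in\Sigma^*$.

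\emph{Parameters.} We define numbers $g_e,n_e,b_e,\ell_e$ by recursion on $e$. An \emph{$e$-guess} is a tuple $(B_i)_{i<e}$, where $B_i$ is a set of at most $b_i$ words of length $\ell_i$. Let $g_e$ be the number of $e$-guesses and $b_e=3g_e+1$. Choose $n_e$ and then $\ell_e$ so that
\[2^{n_e}>3g_e,\qquad \ell_i\le n_e<\ell_e\ \ (i<e),\qquad b_e\le2^{\ell_e-e-1}.\]
A word \emph{avoids} a guess if none of its factors lies in any $B_i$. Let $c_n$ count the words of $\Sigma^n$ that avoid a given guess. Then $c_{n+1}\ge2c_n$, by induction on $n$. Indeed, a one-letter extension of an avoiding word can fail only by ending in a word of some $B_i$, so
\[c_{n+1}\ \ge\ 4c_n-\sum_{i<e,\ \ell_i\le n+1}b_i\,c_{n+1-\ell_i}\ \ge\ \Big(4-\sum_{i<e}b_i2^{1-\ell_i}\Big)c_n\ \ge\ 2c_n.\]

\emph{Candidates.} For $x\in E$ we build a list $W_e(x)$ with one word for each $e$-guess, taking the guesses in a fixed order. Consider the words of $\Sigma^{n_e}$ that avoid the current guess; there are at least $2^{n_e}$ of them.
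\begin{itemize}
\item[(a)] If one of them has a prefix $w$ with $x\cdot0w\in D$, append the first such $w$.
\item[(b)] Otherwise $x\cdot0w\in E$ for all of them. Append the first $w$ such that $0w$ is not an address of any twin of any node $x\cdot0w'\in E$ with $w'$ already listed. This rules out at most $3g_e$ words, so $w$ exists.
\end{itemize}
In both cases the appended word avoids the guess.

\emph{Levels.} For a node $y$, let $B_e(y)$ contain the $\ell_e$-address of $y$ and, if $y\in E$, the $\ell_e$-addresses of all twins of the nodes $y\cdot0w\in E$ with $w\in W_e(y)$. Addresses that do not exist are omitted. This set has at most $b_e$ elements. Let $\lambda_e(y)$ code $B_e(y)$ and, if $y\in E$, the list $W_e(y)$ together with the summand of $D+C+C+C$ containing each $y\cdot0w$. Take $\varepsilon$ from Lemma~\ref{lem:level} and call $\varepsilon(y)$ the \emph{level} of $y$.

\emph{Choices.} By recursion on $e$, each $x\in E$ of level $e$ chooses the node $y=x\cdot0w$ for the first $w\in W_e(x)$ such that
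\begin{itemize}
\item[(i)] $|w|<\ell_{\varepsilon(y)}$, and
\item[(ii)] if $y\in E$, no twin of $y$ was chosen by a point of level less than $e$.
\end{itemize}
Condition (ii) is decidable, because points of lower level use words of length at most $n_e$.

We check that such a $w$ exists. Whenever $w$ fails, it has a suffix in $B_i(z)$ for some node $z$ of level $i<e$. If (i) fails, take $z=y$; its level is less than $e$ since $\ell_{\varepsilon(y)}\le|w|\le n_e$. If (ii) fails, take for $z$ the point that chose a twin of $y$, and note that $|w|=n_e\ge\ell_i$. Suppose all words of $W_e(x)$ fail, and pick one such $z$ for each. Those $z$ with the same level $i$ have the same set $B_i(z)$. So these sets, completed by empty ones, form an $e$-guess. The word listed for this guess avoids it, a contradiction.

\emph{The injection.} Send $x$ to its chosen node if that lies in $D$, and otherwise to the underlying element of $C$. A chosen node determines the point that chose it. So for injectivity, suppose that $x$ and $x'$ choose twins $x\cdot0w$ and $x'\cdot0w'$. By (ii) they have the same level $e$, so $\lambda_e(x)=\lambda_e(x')$. If $w=w'$, the twins lie in the same copy of $C$, so they are equal and $x=x'$. Otherwise, say $w$ precedes $w'$ in the common list. Then $w'$ entered $W_e(x)$ by clause (b), although $0w'$ is an address of a twin of $x\cdot0w$. This is impossible.

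Finally, by (i), whether a node $y$ is chosen can be decided by inspecting its addresses of length at most $\ell_{\varepsilon(y)}$. So the image is decidable.
\end{proof}

\begin{lemma}[$\CT$]\label{lem:sep}
If $A+C\cong B+C$, $C\sq mA$ and $C\sq mB$ for some $m$, then $A\cong B$.
\end{lemma}
\begin{proof}
By (R1), $C$ is a finite sum of sets that are summands of both $A$ and $B$. We can cancel these one at a time, so we may suppose $m=1$.

Take $D,A',B',C'$ from (R2). Since $C'\sq A\cong D+A'$, we can write $C'\cong S+C''$ with $D\cong D'+S$ and $C''\sq A'$. The quadruple $(D',A'+S,B'+S,C'')$ again satisfies the conclusion of (R2). Repeating this with $B$, we arrange that $C'\sq A'$ and $C'\sq B'$. Then $(A',B',C')$ satisfies the hypotheses of the lemma with $m=1$, and $2C'\sq C$.

After four such halvings we have
\[A\cong D+C'+A'',\qquad B\cong D+C'+B'',\qquad A''+2C'\cong B''+2C',\qquad 16C'\sq A.\]
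Apply (R2) to the third bijection and merge the common part into $D$. This gives
\[A\cong D+C'+P,\qquad B\cong D+C'+Q,\qquad P+R\cong Q+R\cong2C'.\]
Thus $15C'\sq A\sq D+3C'$, and Lemma~\ref{lem:compare} yields $R\sq3C'\sq D+C'$. So $A\cong B$ follows from $P+R\cong Q+R$.
\end{proof}

\begin{proposition}\label{prop:ct}
If $L$ is unobstructed, then $\CT\Rightarrow L$.
\end{proposition}
\begin{proof}
Let $j$ be the sum of the variables in $J$. As $J$ has no nonzero state, Lemma~\ref{lem:farkas} applied to $j$ and $0$ gives $2j+z+c=j+c$ for some $z,c\in J$. Now fix sets satisfying the hypotheses of $L$. Since $c$ is a summand of a multiple of $j$, Lemma~\ref{lem:sep} gives $j\cong2j+z$. Lemma~\ref{lem:kleene} then gives $\N\times j\sq j$, so $j$ absorbs every element of $J$.

By assumption $u+y+d=v+y'+d$ with $y,y'\in J$ and $d\in F$. Adding $j$, we get $u+j+d\cong v+j+d$. The element $j+d$ of $F$ is a summand of a multiple of $u$ and of a multiple of $v$. So $u\cong v$ by Lemma~\ref{lem:sep}.
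\end{proof}

\section{Reversing division}\label{sec:wlpo}

Suppose that a set $T_1$ absorbs $2T_0$. Then $2T_1\cong2(T_1+T_0)$, so division by two makes $T_1$ absorb $T_0$. We want sets for which this conclusion forces a discontinuity. For general obstructed laws we need a tower of such sets.

The goal of every proof in this section is $\WLPO$. We say that $\phi$ \emph{may be assumed} if $(\phi\Rightarrow\WLPO)\Rightarrow\WLPO$. Such statements can be added to the hypotheses one after another, provided we add only finitely many. For instance, by Lemma~\ref{lem:conn}, we may assume that a decidable predicate on a power set takes the same value at two given points.

\begin{lemma}\label{lem:cont}
Given $q:\Ni^d\to2$, we may assume that for some $N$, the value of $q$ depends only on the first $N$ bits of each coordinate.
\end{lemma}
\begin{proof}
Let $d=1$. Call $x$ \emph{bad} if $q(x)\ne q(\infty)$, and let $C_i$ say that no $x\ge i$ is bad. This is decidable by omniscience. Suppose that $\exists i.\,C_i$ implies $\WLPO$. We must prove $\WLPO$, so we can suppose that $C_0$ fails.

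Given $t\in\Ni$, call $i\in\N$ \emph{selected} if $i$ is bad and
\[t\le i\quad\text{or}\quad(C_{i+1}\text{ and }t\ne\infty).\]
This is decidable, because $\WLPO$ is available when $C_{i+1}$ holds. Let $z\in\Ni$ be the first selected number, or $\infty$ if there is none.

If $t=\infty$, then $z=\infty$. So if $z$ is bad, then $t\ne\infty$. If $z$ is not bad, then nothing is selected, and we claim that $t=\infty$. Suppose $t$ is finite. No number $i\ge t$ is bad, so $C_t$ holds. Hence there is $i$ such that $C_i$ fails and $C_{i+1}$ holds. This $i$ is bad and therefore selected, a contradiction.

For $d>1$, the predicate $\forall y\in\Ni^{d-1}.\ q(x,y)=q(\infty,y)$ is decidable by omniscience. By the case $d=1$, we may assume that it holds for all $x\ge N$. Apply the induction hypothesis to $q(x,-)$ for $x=0,\dots,N-1,\infty$.
\end{proof}

Fix $r\ge1$ and $n\ge2$. Consider the graph with vertices $0,\dots,r$, a loop at each vertex, one edge $i\to i-1$ for each $i\ge2$, and $n$ edges $1\to0$. Let $Y_i$ be the set of infinite paths starting at $i$. A path has \emph{length} $\ell$ if it first reaches $0$ after $\ell$ steps. So $Y_0$ consists of one path, of length $0$.

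Let $\Zb$ be the set of non-increasing maps $\Z\to2$ that take the value $1$ somewhere. It contains $\Z$ and a point $\infty$, and $\Zb_{\ge m}\cong\Ni$ for every integer $m$. Each element either lies in $\Zb_{\ge m}$ or is an integer less than $m$.

\begin{definition}
A point $(y,m)\in Y_i\times\Zb$ is an \emph{atom} if $y$ has a finite length $\ell$ and $m$ is an integer. Its \emph{weight} is then $\max(\ell+m,0)$. Put
\begin{align*}
S(x)&=\{j\in\N\mid x\text{ is an atom of weight greater than }j\},\\
T_i&=\{(x,P)\mid x\in Y_i\times\Zb,\ P\subseteq S(x)\},\qquad H=\N\times\cP(\N).
\end{align*}
\end{definition}

Deleting the first edge of $y$ and adding $1$ to $m$ preserves $S(y,m)$ when $i\ge1$. Hence
\begin{equation}\label{eq:abs}
T_1\cong T_1+nT_0,\qquad T_i\cong T_i+T_{i-1}\quad(i\ge2).
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $a,a',b,b'\in\N$ with $b\not\equiv b'\pmod n$. If there is a bijection
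\[h:aT_r+bT_0+H\longrightarrow a'T_r+b'T_0+H,\]
then $\WLPO$ holds.
\end{proposition}
\begin{proof}
Put $Y=aY_r+bY_0$ and $X=(Y\times\Zb)+\N$, with $S(x)=\N$ on the last summand. The source of $h$ is the set of pairs $(x,P)$ with $x\in X$ and $P\subseteq S(x)$. We say that such a pair lies \emph{over} $x$. Define $Y'$ and $X'$ likewise for the target. Let $f:X\to X'$ and $g:X'\to X$ be such that $h(x,\emptyset)$ lies over $f(x)$ and $h^{-1}(x',\emptyset)$ lies over $g(x')$. Everything we prove about $f$ also applies to $g$.

\emph{Step 1: cells.} For a finite path $p$ in a summand of $Y$, let $[p]$ be the set of its infinite extensions. A \emph{cell} is a set $[p]\times\{m\}$ or $[p]\times\Zb_{\ge m}$ with $m\in\Z$. If $p$ ends at $0$, then $[p]$ is a single path. Otherwise $[p]$ contains paths of all large lengths, and the number of each length is a multiple of $n$, because the edge entering $0$ can be varied. In particular, a cell either is a single atom or contains infinitely many atoms.

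We may assume that any given decidable subset of $Y\times\Zb_{\ge m}$ is a finite disjoint union of cells. To see this, code a path by the times $t_e\in\Ni$ at which it uses each non-loop edge $e$. This coding has a retraction: at step $i$, follow the first outgoing non-loop edge $e$ with $t_e=i$, and the loop if there is none. The first $N$ edges of a path determine the first $N$ bits of its code, so Lemma~\ref{lem:cont} applies.

\emph{Step 2: given an atom $d\in Y\times\Zb$ of weight $j$, we may assume that $f(d)$ is an atom of weight $j$ and that $g(f(d))=d$.} There are $2^j$ pairwise distinct pairs over $d$, and there cannot be $2^j+1$. Equality with $d$ is decidable, so the set $\tau$ of pairs whose $h$-preimage lies over $d$ is decidable. It contains a pair over $x'=f(d)$. By Lemma~\ref{lem:conn}, we may assume that it contains any finitely many given pairs over $x'$.

Taking $(x',\emptyset)$ gives $g(x')=d$. Taking $2^j+1$ distinct pairs shows that $x'$ is neither in the summand $\N$ nor an atom of weight greater than $j$. By Step 1, we may assume that $g$ is constantly $d$ on a cell containing $x'$. This cell cannot contain $2^j+1$ atoms, so $x'$ is an atom, of some weight $j'\le j$. The same reasoning, applied to the pairs whose $h$-image lies over $x'$, gives $j\le j'$.

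\emph{Step 3: the points that leave.} Put $R=Y\times\Zb_{\ge0}$ and $R'=Y'\times\Zb_{\ge0}$, and let
\[V=\{x\in R\mid f(x)\notin R'\},\qquad V'=\{x'\in R'\mid g(x')\notin R\}.\]
We may assume that both are finite disjoint unions of cells. We claim that all these cells may be assumed to have the form $[p]\times\{m\}$.

Otherwise $V$, say, contains a point $x_0=(y,\infty)$ with $y$ of finite length. Let $x'=f(x_0)$ and $Q=\{y\}\times\Zb_{\ge0}$. The set $Q$ is decidable, and its atoms have pairwise distinct weights. The preimage of some pair over $x'$ lies over $Q$, so by Lemma~\ref{lem:conn} we may assume $g(x')\in Q$.

Suppose first that $x'$ is an atom or lies in the summand $\N$. Then equality with $x'$ is decidable, so we may assume that $f$ is constant on a cell containing $x_0$. This cell contains two distinct atoms, which contradicts Step 2.

If $x'$ is not in the summand $\N$, then $x'=(y',m')$ with $m'$ a negative integer, since $x'\notin R'$. We may assume that $g$ maps a cell $[p']\times\{m'\}$ containing $x'$ into $Q$. If $p'$ ends at $0$, then $x'$ is an atom and we are in the previous case. If not, the cell contains two distinct atoms of equal weight. By Step 2, we may assume that $g$ sends them to distinct atoms of equal weight in $Q$, which is impossible. This proves the claim.

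\emph{Step 4: counting.} Take $j\ge1$ so large that no cell of $V$ or $V'$ is a single atom of weight $j$. By Steps 1 and 3, the numbers of atoms of weight $j$ in $V$ and in $V'$ are multiples of $n$. The atoms of weight $j$ in $R$ correspond to the paths in $Y$ of length at most $j$. Their number is finite and congruent to $b$ modulo $n$. Likewise, the number for $R'$ is congruent to $b'$.

Apply Step 2 to these finitely many atoms. Then $f$ and $g$ are inverse bijections between the atoms of weight $j$ in $R\setminus V$ and those in $R'\setminus V'$. So $b\equiv b'\pmod n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:wlpo}
If $L$ is obstructed, then $L\Rightarrow\WLPO$.
\end{proposition}
\begin{proof}
Take the chain $(J_i,s_i)$ of Section~\ref{sec:ct}. We have $r\ge1$, since otherwise $F=J$. Finitely generated abelian groups are residually finite. So there are $n\ge2$ and a homomorphism $\psi:F\to\Z/n$ that vanishes on $J$ and satisfies $\psi(u)\ne\psi(v)$. Represent its values in $\{0,\dots,n-1\}$, and for $t\in M$ put
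\[\langle t\rangle=\begin{cases}
H&\text{if }t\in J,\\
s_i(t)\,T_i+\psi(t)\,T_0+H&\text{if }t\in J_i\setminus J_{i-1},\\
\N\times(T_0+\dots+T_r)+H&\text{if }t\notin F.
\end{cases}\]
By~\eqref{eq:abs}, for $i\ge1$ the set $T_i$ absorbs $nT_0$ and every $T_j$ with $1\le j<i$. Also $H+H\cong H$. As the $J_i$ are faces, it follows that $\langle s\rangle+\langle t\rangle\cong\langle s+t\rangle$. Moreover, every $\langle s\rangle$ injects into $\cP(\N)$, and so into every $\langle t\rangle$.

Thus the sets $\langle A_i\rangle$ satisfy all hypotheses of $L$, and $L$ gives $\langle u\rangle\cong\langle v\rangle$. Both $u$ and $v$ lie in $J_r\setminus J_{r-1}$, since each generates the face $F$. Proposition~\ref{prop:rigid} applies.
\end{proof}

\section{Sorting the laws}\label{sec:main}

It remains to see that only the obvious laws are provable. We use Ketonen's theorem~\cite{Ket}: every countable commutative semigroup embeds into the semigroup of isomorphism types of countable Boolean algebras under direct product.

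\begin{proposition}\label{prop:unprov}
If $u\ne v$ in $M$, then IZF does not prove $L$.
\end{proposition}
\begin{proof}
By Ketonen's theorem and Stone duality, there are pairwise non-homeomorphic closed subspaces $X_t$ of Cantor space, for $t\in M$, with $X_{s+t}\cong X_s+X_t$. Let $I=\N\times[0,1]^\N$, and interpret the variable $A_i$ by the space $X_{A_i}+I$. Each nonzero term $t$ becomes $X_t+I$. So the hypotheses of $L$ are witnessed by homeomorphisms and continuous injections. But $X_u+I$ and $X_v+I$ are not homeomorphic, because $X_t$ is the union of the one-point components of $X_t+I$.

Johnstone's topological topos~\cite{Joh79} contains the sequential spaces as a full subcategory, and the inclusion preserves limits and finite sums. Its terminal object is projective, so the internal existence of a bijection would give a homeomorphism. Hence this instance of $L$ fails in the topos. The Dedekind reals of the topos are the usual real line, so our spaces are subobjects of $\N\times\mathbb R^\N$. They are therefore sets in the interpretation of IZF in this topos~\cite{Fou}.
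\end{proof}

\begin{proof}[Proof of the Main Theorem]
The following five cases are exhaustive.
\begin{enumerate}
\item \emph{$u=v$ in $M$.} A derivation of this equation gives a proof of $L$.
\item \emph{$u\ne v$ in $M$, and $L$ has a valid core and is unobstructed.} Apply Propositions~\ref{prop:unprov}, \ref{prop:lpo} and~\ref{prop:ct}.
\item \emph{$L$ has a valid core and is obstructed.} Apply Propositions~\ref{prop:lpo} and~\ref{prop:wlpo}.
\item \emph{$L$ is valid but its core is not.} Proposition~\ref{prop:em} gives $L\Rightarrow\EM$. Conversely, under $\EM$ each hypothesis $s\inj t$ can be replaced by $s+Z\cong t$, with a new variable $Z$. The resulting law is valid and is its own core, so Proposition~\ref{prop:lpo} proves it.
\item \emph{$L$ is not valid.} A counterexample in $\Nb$, read as a family of finite sets and copies of $\N$, refutes $L$.
\end{enumerate}
The five kinds exclude one another for three reasons. IZF with $\CT$ is consistent~\cite{McC} and refutes $\WLPO$. IZF with $\LPO$ does not prove $\EM$, as presheaves on the two-element chain show. Finally, IZF with $\EM$ is consistent.

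It remains to compute the case. Equality in $M$ is decidable~\cite{MM}, and validity reduces to Presburger arithmetic. The variables of $F$ are found by starting from those of $u$ and closing under the relations of $M$. The chain down to $J$ is found by linear programming. The condition of Definition~\ref{def:obs} then asks whether a system of linear equations has an integer solution.
\end{proof}

\end{document}
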